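# A short proof of the Endal–Jakobsen $L^1$ contraction estimate, for every Lévy measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endal and Jakobsen proved a local $L^1$ contraction estimate for bounded entropy solutions of degenerate parabolic equations with local or nonlocal diffusion. Its kernel is the non-smooth viscosity solution of a fully nonlinear equation. We prove the same estimate, with the same kernel and constants, without regularizing or differentiating that kernel. Two linear inequalities replace its equation, and an explicit barrier proves its integrability. The proof also removes the exponential moment assumption on the Lévy measure.

## 1. Introduction

### The theorem

On $Q=\mathbb R^d\times(0,T)$ consider

$$u_t+\operatorname{div}f(u)-\mathfrak L\varphi(u)=g,\qquad u(0)=u_0. \tag{1}$$

Here $f$ and $\varphi$ are locally Lipschitz, $\varphi$ is nondecreasing, $u_0\in L^\infty(\mathbb R^d)$, and $g$ is measurable with $\int_0^T\|g(t)\|_\infty\,dt<\infty$. The operator $\mathfrak L$ is either $\Delta$ or

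$$\mathfrak L\phi(x)=\int_{\xi\ne0}\big(\phi(x+\xi)-\phi(x)-\xi\cdot D\phi(x)\mathbf 1_{|\xi|\le1}\big)\,d\mu(\xi),$$

where $\mu\ge0$ is a Lévy measure: $\int\min(|\xi|^2,1)\,d\mu<\infty$. The adjoint $\mathfrak L^*$ is $\Delta$, or the same operator with $\mu$ reflected. Entropy sub- and supersolutions belong to $L^\infty(Q)\cap C([0,T];L^1_{\rm loc})$. Their definition is that of [EJ] and is recalled in Section 4.

Let $L_f,L_\varphi$ be Lipschitz constants of $f,\varphi$ on a closed interval containing the values of the two functions being compared. Put $S=\max(T,L_\varphi T)$. Given $0\le\Phi_0\in C_c^\infty(\mathbb R^d)$, let $\Phi\in C_b(\mathbb R^d\times[0,S])$ be the viscosity solution of

$$\Phi_t=(\mathfrak L^*\Phi)^+,\qquad \Phi(0)=\Phi_0. \tag{2}$$

The equation has its usual meaning. Let $I\subset(0,S)$ be an open interval and $\phi\in C_b^\infty(\mathbb R^d\times I)$. At a maximum of $\Phi-\phi$ over $\mathbb R^d\times I$ we have $\phi_t\le(\mathfrak L^*\phi)^+$, and at a minimum we have the reverse inequality. Existence and uniqueness are standard [CIL, JK]. They serve only to name the kernel, since our proof applies to any such $\Phi$.

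**Theorem.** *Let $\mathfrak L$ be the Laplacian or the operator of an arbitrary Lévy measure.*

**(a)** *We have $0\le\Phi\in C([0,S];L^1(\mathbb R^d))$ and*

$$\|\Phi(t)\|_1\le\|\Phi_0\|_1+t\,\|(\mathfrak L^*\Phi_0)^-\|_1<\infty.$$

**(b)** *Suppose $\int\Phi_0=1$ and $\operatorname{supp}\Phi_0\subset\overline{B(0,1)}$. Let $u$ be an entropy subsolution of (1) with data $u_0,g$, and let $v$ be an entropy supersolution with data $v_0,h$. Then for all $t\in(0,T)$, $M>0$ and $x_0\in\mathbb R^d$,*

$$
\begin{aligned}
\int_{B(x_0,M)}(u-v)^+(x,t)\,dx\le{}&\int_{B(x_0,M+1+L_ft)}\big[\Phi(-\cdot,L_\varphi t)*(u_0-v_0)^+\big](x)\,dx\\
&+\int_0^t\!\!\int_{B(x_0,M+1+L_f(t-s))}\big[\Phi(-\cdot,L_\varphi(t-s))*(g-h)^+(\cdot,s)\big](x)\,dx\,ds.
\end{aligned}\tag{3}
$$

In [EJ] the normalization of $\Phi_0$ is made during the proof, where it is taken to be a mollifier of unit mass and small support.

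### Previous results

Estimates of this type are due to Kružkov [Kr] for $\varphi=0$ and to Alibaud [Al] for linear fractional diffusion.

Estimate (3) is the main result of Endal and Jakobsen [EJ, Theorem 2.8]. In the nonlocal case they assume $\int_{|\xi|>1}e^{c|\xi|}d\mu<\infty$ for some $c>0$, which excludes the fractional Laplacian. They leave open whether this can be relaxed [EJ, Remark 2.9(d)].

For local diffusion without sources, Alibaud, Endal and Jakobsen [AEJ] later obtained optimal weighted estimates, also for anisotropic equations. They too regularize a viscosity solution and use it as a test function, and they develop a separate theory for its integrability. Andreianov and Brassart [AB] proved uniqueness and $L^1$ contraction for bounded solutions with the fractional Laplacian, using truncated radial powers rather than (3). I know of no proof of (3) in the nonlocal case other than that of [EJ].

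### What is new

Like the earlier proofs, ours starts from Kato's inequality. From that point, [EJ] needs the following.

1. The theorem that a mollified viscosity solution of (2) is a classical supersolution. This is their Lemma 5.4, which is outlined there and referred to two other papers.
2. A Hölder regularity theorem for $\Phi$, to control the mollified initial datum.
3. A density argument that admits test functions without compact support.
4. Successive limits in three regularization parameters.
5. The viscosity comparison theorem and exponential barriers, to prove integrability.

We dispense with items 1–3. Of item 4, only the shrinking of a cutoff to a ball remains. Item 5 is replaced by an elementary comparison with smooth functions and one explicit barrier.

The new argument rests on one observation. Let $P_t$ be the linear semigroup generated by $\mathfrak L$. For $s\le t$, the kernel satisfies $\Phi(t)\ge\Phi(s)$ and $\Phi(t)\ge P_{t-s}^*\Phi(s)$. If $0\le Z\le W$, multiply the first inequality by $W-Z$ and the second by $Z$, and integrate:

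$$\int W\,\Phi(t)\ \ge\ \int\big(W+P_{t-s}Z-Z\big)\,\Phi(s).$$

The term $P_{t-s}Z-Z$ cancels the nonlinear diffusion to first order in $t-s$, and no derivative falls on $\Phi$.

The proof of the Theorem from Kato's inequality occupies Sections 2 and 3. It also gives the linear mass bound in (a) and the extension to all Lévy measures, which appear to be new. Section 4 proves Kato's inequality by the known method, including the local case that [EJ] only quotes. No result of [EJ] or [AEJ] is used.

The dual equation (2) is from [EJ]. The cone cutoff is Kružkov's, and combining it with a kernel is Alibaud's idea. That the solution of a Bellman equation dominates each of its linear semigroups goes back to Nisio; see [DKN]. Our barrier was suggested by the Lewy–Stampacchia inequality for obstacle problems [LS].

### The linear semigroup

We use one textbook fact [Sa, Theorem 31.5]. There are probability measures $p_t$, weakly continuous in $t\ge0$ and with $p_0=\delta_0$, such that $P_t\phi(x)=\int\phi(x+y)\,p_t(dy)$ satisfies

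$$P_t\phi-\phi=\int_0^tP_r\mathfrak L\phi\,dr,\qquad \phi\in C_b^\infty(\mathbb R^d). \tag{4}$$

(The identity extends from $C_c^\infty$ to $C_b^\infty$ by cutoff and dominated convergence.) The same holds for $\mathfrak L^*$ and the adjoint $P_t^*\phi=p_t*\phi$. These convolutions preserve positivity and integrals, and commute with $\mathfrak L$ and $\mathfrak L^*$. We write $\langle a,b\rangle=\int_{\mathbb R^d}ab$.

## 2. The kernel

We need only the elementary case of the comparison principle, in which one function is smooth.

**Lemma 1.** *Let $0\le s<S$ and $\phi\in C_b^\infty(\mathbb R^d\times[s,S])$. If $\phi_t\ge(\mathfrak L^*\phi)^+$ and $\phi(s)\ge\Phi(s)$, then $\phi\ge\Phi$. The same holds with all three inequalities reversed.*

*Proof.* If the first assertion fails, then for some $\varepsilon>0$ the function $F=\Phi-\phi-\varepsilon/(S-t)$ has supremum $m>0$. Fix $\kappa\in C_c^\infty(\mathbb R^d)$ with $0\le\kappa\le1=\kappa(0)$. For $0<\delta<m$, choose $(x_1,t_1)$ where $F>m-\delta$.

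The function $F+\delta\kappa(\cdot-x_1)$ exceeds $m$ at $(x_1,t_1)$. It is at most $m$ for $t=s$, for $t$ near $S$, and for large $|x|$. So it attains its maximum at a time in $(s,S)$. At that point the definition of viscosity solution gives

$$\phi_t+\varepsilon/(S-t)^2\le(\mathfrak L^*\phi)^++\delta\|\mathfrak L^*\kappa\|_\infty.$$

Hence $\varepsilon/S^2\le\delta\|\mathfrak L^*\kappa\|_\infty$, which is false for small $\delta$. For the second assertion use $F=\phi-\Phi-\varepsilon/(S-t)$. ∎

**Lemma 2.** *We have $\Phi\ge0$ and, for $0\le s\le t\le S$,*

$$\Phi(t)\ge\Phi(s),\qquad \Phi(t)\ge P^*_{t-s}\Phi(s). \tag{5}$$

*Proof.* Lemma 1 with $\phi=0$ gives $\Phi\ge0$. Let $\zeta\in C_c^\infty$ with $0\le\zeta\le\Phi(s)$. Both $\phi(t)=\zeta$ and $\phi(t)=P^*_{t-s}\zeta$ satisfy $\phi_t\le(\mathfrak L^*\phi)^+$, so both lie below $\Phi(t)$. Let $\zeta\to\Phi(s)$ pointwise. ∎

**Proof of Theorem (a).** Outside the support of $\Phi_0$, the function $\mathfrak L^*\Phi_0$ equals $0$ or $\int\Phi_0(x-\xi)\,d\mu(\xi)$, so it is nonnegative there. Thus $(\mathfrak L^*\Phi_0)^-$ is continuous with compact support. Choose $\beta\in C_c^\infty$ with $\beta\ge(\mathfrak L^*\Phi_0)^-$, and set

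$$\Psi(t)=P_t^*\Phi_0+\int_0^tP_r^*\beta\,dr. \tag{6}$$

By (4),

$$\Psi_t=P_t^*(\mathfrak L^*\Phi_0+\beta)\ge0,\qquad \Psi_t-\mathfrak L^*\Psi=\beta\ge0.$$

So $\Psi_t\ge(\mathfrak L^*\Psi)^+$, and Lemma 1 gives $\Phi\le\Psi$. Therefore $\|\Phi(t)\|_1\le\|\Phi_0\|_1+t\|\beta\|_1$, and we take the infimum over $\beta$. Continuity in $L^1$ follows by dominated convergence, since $0\le\Phi(t)\le\Phi(S)$. ∎

## 3. Proof of the contraction estimate

Put

$$w=(u-v)^+,\quad q=\mathbf 1_{u>v}\,(f(u)-f(v)),\quad z=(\varphi(u)-\varphi(v))^+,\quad G=(g-h)^+.$$

Then $|q|\le L_fw$ and $0\le z\le L_\varphi w$. *Kato's inequality*, proved in Section 4, states that

$$\int_Q\big(w\,\psi_t+q\cdot D\psi+z\,\mathfrak L^*\psi+G\,\psi\big)\ge0\qquad\text{for }0\le\psi\in C_c^\infty(Q). \tag{7}$$

We prove (3) at a time $\tau\in(0,T)$. Write $\lambda=L_\varphi$ and fix $\varepsilon>0$.

**Step 1: averaging over a cone removes the convection.** Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,M+1]$ and to $0$ on $[M+1+\varepsilon,\infty)$. For $0\le t\le\tau$ set

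$$\gamma(x,t)=\chi\big(|x-x_0|-L_f(\tau-t)\big).$$

This function is smooth, because it is constant near $x=x_0$. It satisfies $\gamma_t+L_f|D\gamma|=0$. Define

$$(W,Z,H)(y,t)=\int_{\mathbb R^d}(w,\ z/\lambda,\ G)(x,t)\,\gamma(x-y,t)\,dx,$$

with $z/\lambda=0$ if $\lambda=0$. Then

$$0\le Z\le W,\qquad 0\le H(y,t)\le C\|G(t)\|_\infty.$$

Since $u,v\in L^\infty\cap C([0,T];L^1_{\rm loc})$, the functions $W$, $Z$ and their $y$-derivatives of every order are bounded and continuous on $\mathbb R^d\times[0,\tau]$. Hence so is $\mathfrak LZ$.

In (7) take $\psi(x,t)=\theta(t)\gamma(x-y,t)$ with $0\le\theta\in C_c^\infty(0,\tau)$. The terms containing $\gamma_t$ and $D\gamma$ have a nonpositive sum, because $|q|\le L_fw$. Also $(\mathfrak L^*\gamma)(x-y,t)=\mathfrak L_y[\gamma(x-y,t)]$. So for each $y$ we have $W_t\le\lambda\mathfrak LZ+H$ in $\mathcal D'(0,\tau)$. As $W$ is continuous,

$$W(t)-W(s)\le\int_s^t\big(\lambda\mathfrak LZ(r)+H(r)\big)\,dr,\qquad 0\le s\le t\le\tau. \tag{8}$$

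**Step 2: a monotone quantity.** Let $K(t)=\Phi(\lambda(\tau-t))$ and

$$E(t)=\langle W(t),K(t)\rangle-\int_0^t\langle H(r),K(r)\rangle\,dr.$$

By part (a), $E$ is finite and continuous on $[0,\tau]$. Let $s<t$. By (5), $K(s)\ge K(t)$ and $K(s)\ge P^*_{\lambda(t-s)}K(t)$. Pair the first inequality with $W(s)-Z(s)\ge0$ and the second with $Z(s)\ge0$. Adding and using (4) gives

$$
\begin{aligned}
\langle W(s),K(s)\rangle&\ge\big\langle W(s)-Z(s)+P_{\lambda(t-s)}Z(s),\,K(t)\big\rangle\\
&=\Big\langle W(s)+\lambda\int_s^tP_{\lambda(r-s)}\mathfrak LZ(s)\,dr,\ K(t)\Big\rangle.
\end{aligned}
$$

Combine this with (8) paired with $K(t)$. Since $H\ge0$ and $K(t)\le K(r)\le K(0)$ for $r\le t$, the source terms drop out and

$$E(t)-E(s)\le\lambda\int_s^t\Big\langle\big|\mathfrak LZ(r)-P_{\lambda(r-s)}\mathfrak LZ(s)\big|,\ K(0)\Big\rangle\,dr.$$

As $r\downarrow s$, the difference inside the absolute value stays bounded and tends to $0$ pointwise. Since $K(0)\in L^1$, the right side is $o(t-s)$ as $t\downarrow s$. A continuous function whose upper right Dini derivative is everywhere nonpositive is nonincreasing. Thus $E(\tau)\le E(0)$, that is,

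$$\langle W(\tau),\Phi_0\rangle\le\langle W(0),\Phi(\lambda\tau)\rangle+\int_0^\tau\big\langle H(s),\Phi(\lambda(\tau-s))\big\rangle\,ds. \tag{9}$$

**Step 3: conclusion.** If $|y|\le1$ and $x\in B(x_0,M)$, then $\gamma(x-y,\tau)=1$. So the left side of (9) is at least $\int_{B(x_0,M)}w(x,\tau)\,dx$. By Tonelli's theorem, the right side equals

$$\int\gamma(x,0)\,\big[\Phi(-\cdot,\lambda\tau)*w(0)\big](x)\,dx+\int_0^\tau\!\!\int\gamma(x,s)\,\big[\Phi(-\cdot,\lambda(\tau-s))*G(s)\big](x)\,dx\,ds.$$

Here $w(0)\le(u_0-v_0)^+$, and $\gamma(\cdot,s)$ is at most the indicator of $B(x_0,M+1+\varepsilon+L_f(\tau-s))$. Letting $\varepsilon\to0$ gives (3) by dominated convergence. ∎

**Remark.** This section used only (5) and $0\le\Phi\in C([0,S];L^1)$. The explicit function $\Psi$ in (6) has these properties too. So (3) with the larger kernel $\Psi$, and with it comparison and uniqueness for (1), requires no viscosity solutions at all.

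## 4. Entropy solutions and Kato's inequality

This section makes the paper self-contained. The method is Kružkov's doubling of variables [Kr], as adapted in [Al, CJ, EJ] to nonlocal diffusion and in [Ca, MT] to the Laplacian.

### Definition

In the nonlocal case, for $r>0$ let $J_r\phi(x)=\int_{|\xi|>r}(\phi(x+\xi)-\phi(x))\,d\mu(\xi)$, and split

$$\mathfrak L^*=A_r+c_r\cdot D+J_r^*.$$

Here $A_r$ is the part of the integral defining $\mathfrak L^*$ over $|\xi|\le r$, and $c_r=\int_{r<|\xi|\le1}\xi\,d\mu$.

A function $u\in L^\infty(Q)\cap C([0,T];L^1_{\rm loc})$ is an *entropy subsolution* if $u(0)\le u_0$ and, for all $k\in\mathbb R$ and $0\le\phi\in C_c^\infty(Q)$,

$$\mathcal E_u(k,\phi):=\int_Q\Big((u-k)^+\phi_t+\mathbf 1_{u>k}\big[(f(u)-f(k))\cdot D\phi+g\phi\big]+\mathcal D\Big)\ge0.$$

The diffusion term $\mathcal D$ is as follows.

- In the local case, $\mathcal D=(\varphi(u)-\varphi(k))^+\Delta\phi$, and one also requires $\varphi(u)\in L^2(0,T;H^1_{\rm loc})$.
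- In the nonlocal case, $\mathcal D=(\varphi(u)-\varphi(k))^+(A_r\phi+c_r\cdot D\phi)+\mathbf 1_{u>k}\,\phi\,J_r[\varphi(u)]$, and the inequality is required for every $r>0$.

A function $v$ is an *entropy supersolution* with data $v_0,h$ if $-v$ is a subsolution for the nonlinearities $-f(-\,\cdot)$, $-\varphi(-\,\cdot)$ and the data $-v_0,-h$. We use Borel representatives throughout.

### Doubling the variables

Write $X=(x,t)$ and $Y=(y,s)$. Let $\phi(X,Y)=\psi(X)\rho(X-Y)$, where $\rho\ge0$ is a mollifier on $\mathbb R^{d+1}$ with support so small that $\phi\in C_c^\infty(Q\times Q)$. In double integrals, $u$, $g$ and $a:=\varphi(u)$ are evaluated at $X$, while $v$, $h$ and $b:=\varphi(v)$ are evaluated at $Y$. This makes $w,q,z,G$ functions of $(X,Y)$. It suffices to show that

$$I_\rho:=\iint\rho\,\big(w\psi_t+q\cdot D\psi+z\,\mathfrak L^*\psi+G\psi\big)\,dX\,dY\ge0.$$

Indeed, $w$, $z$ and $q=f(\max(u,v))-f(v)$ are bounded and Lipschitz in $(u,v)$, and $G$ is Lipschitz in $(g,h)$. Moreover $\mathfrak L^*\psi\in L^1(Q)$, as the splitting with $r=1$ shows. By continuity of translations in $L^1_{\rm loc}$, $I_\rho$ tends to the left side of (7) as $\rho$ concentrates at $0$.

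Add the two entropy inequalities:

$$\Sigma:=\int_Q\mathcal E_u\big(v(Y),\phi(\cdot,Y)\big)\,dY+\int_Q\mathcal E_{-v}\big(-u(X),\phi(X,\cdot)\big)\,dX\ge0.$$

We have $(\partial_t+\partial_s)\phi=\rho\psi_t$, $(D_x+D_y)\phi=\rho D\psi$ and $\mathbf 1_{u>v}(g-h)\le G$. So, if $\Sigma_{\rm diff}$ denotes the contribution of the diffusion terms,

$$\Sigma\le I_\rho+\Sigma_{\rm diff}-\iint z\rho\,\mathfrak L^*\psi. \tag{10}$$

### The nonlocal case

Here

$$\Sigma_{\rm diff}=\iint z\,\big(A_r^x\phi+A_r^y\phi+\rho\,c_r\cdot D\psi\big)+\iint\phi\,\mathbf 1_{u>v}\,(J_ra-J_rb).$$

Since $z=(a-b)^+=\mathbf 1_{u>v}(a-b)$, we have, suppressing the time variables,

$$\mathbf 1_{u>v}\,(J_ra-J_rb)\le\int_{|\xi|>r}\big(z(x+\xi,y+\xi)-z(x,y)\big)\,d\mu(\xi).$$

Shifting $x$ and $y$ together leaves $\rho$ unchanged. So the last term of $\Sigma_{\rm diff}$ is at most $\iint z\rho\,J_r^*\psi$, and (10) gives

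$$0\le I_\rho+\iint z\,\big(A_r^x\phi+A_r^y\phi-\rho A_r\psi\big).$$

For $r\le1$ this integral is $O\big(\int_{|\xi|\le r}|\xi|^2d\mu\big)$ by Taylor's formula. Letting $r\to0$ gives $I_\rho\ge0$. ∎

### The local case

Let $N$ be the countable set of values that $\varphi$ takes more than once. As for any Sobolev function, $Da=0$ a.e. on $\{a\in N\}$, and likewise for $b$. Fix a smooth nondecreasing $\sigma$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\sigma_\varepsilon=\sigma(\cdot/\varepsilon)$.

**Lemma 3 (Carrillo).** *If $\varphi(k)\notin N$ and $0\le\phi\in C_c^\infty(Q)$, then*

$$\limsup_{\varepsilon\to0}\int_Q\sigma_\varepsilon'(a-\varphi(k))\,|Da|^2\phi\le\mathcal E_u(k,\phi).$$

*The integrals are at most $C\|\phi\|_{C^1}$, uniformly in $\varepsilon$, for bounded $k$ and for $\phi$ supported in a fixed compact set.*

*Proof.* The entropy inequality at a level below $\operatorname{ess\,inf}u$ says that $u_t+\operatorname{div}V\le g$, where $V=f(u)-f(k)-Da\in L^2_{\rm loc}$. Hence

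$$\langle u(t)-u(t-\delta),\zeta\rangle\le\int_{t-\delta}^t\!\int_{\mathbb R^d}(V\cdot D\zeta+g\zeta)$$

for $0\le\zeta\in C_c^\infty$. By mollification this extends to bounded, compactly supported $0\le\zeta\in H^1$.

Let $\eta(c)=\int_k^c\sigma_\varepsilon(\varphi(\ell)-\varphi(k))\,d\ell$ and $p=\eta'(u)=\sigma_\varepsilon(a-\varphi(k))$. Since $\eta$ is convex,

$$\eta(u(t))-\eta(u(t-\delta))\le p(t)\,\big(u(t)-u(t-\delta)\big).$$

Take $\zeta=p(t)\phi(t)$, divide by $\delta$, integrate in $t$ and let $\delta\to0$. This gives $-\int_Q\eta(u)\phi_t\le\int_Q(V\cdot D(p\phi)+gp\phi)$, or

$$\int_Q\sigma_\varepsilon'(a-\varphi(k))|Da|^2\phi\le\int_Q\Big(\eta(u)\phi_t+p\,(V\cdot D\phi+g\phi)\Big)+\int_Q\phi\,(f(u)-f(k))\cdot Dp.$$

Let $\varepsilon\to0$. Since $\varphi(k)\notin N$, we have $p\to\mathbf 1_{u>k}$ and $\eta(u)\to(u-k)^+$ boundedly, and $\mathbf 1_{u>k}Da=D(a-\varphi(k))^+$. So the first integral on the right tends to $\mathcal E_u(k,\phi)$.

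By the Sobolev chain rule, the second integral equals $-\int_QF_\varepsilon(a)\cdot D\phi$, where

$$F_\varepsilon(c)=\int_{\varphi(k)}^c\big(f(\varphi^{-1}(\ell))-f(k)\big)\,\sigma_\varepsilon'(\ell-\varphi(k))\,d\ell$$

and $\varphi^{-1}$ is defined on $\varphi(\mathbb R)\setminus N$. As $\varphi^{-1}(\ell)\to k$ when $\ell\to\varphi(k)$, we have $F_\varepsilon(a)\to0$ uniformly. The last assertion holds because $\eta(u)$, $p$ and $F_\varepsilon(a)$ are uniformly bounded. ∎

Return to the doubled test function $\phi(X,Y)$. Apply Lemma 3 to $u$ where $b(Y)\notin N$, and to $-v$ where $a(X)\notin N$. Elsewhere use $\mathcal E\ge0$. Fatou's lemma for uniformly bounded functions gives

$$
\begin{aligned}
\Sigma&\ge\limsup_{\varepsilon\to0}\iint\sigma_\varepsilon'(a-b)\big(\mathbf 1_{b\notin N}|Da|^2+\mathbf 1_{a\notin N}|Db|^2\big)\phi\\
&\ge\lim_{\varepsilon\to0}\,2\iint\sigma_\varepsilon'(a-b)\,Da\cdot Db\;\phi\ =\ -2\iint z\,\operatorname{div}_xD_y\phi.
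\end{aligned}
$$

The second inequality uses $|Da|^2+|Db|^2\ge2Da\cdot Db$, together with $Da\cdot Db=0$ a.e. where $a\in N$ or $b\in N$. The equality follows by integrating by parts in $y$ and then in $x$, since $\int_0^c\sigma_\varepsilon\to c^+$ uniformly.

On the other hand, $(\Delta_x+2\operatorname{div}_xD_y+\Delta_y)\phi=\rho\Delta\psi$, so (10) reads

$$\Sigma\le I_\rho-2\iint z\,\operatorname{div}_xD_y\phi.$$

Hence $I_\rho\ge0$. This proves (7) in both cases and completes the proof of the Theorem. ∎
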